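\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ke}{K_\emptyset}
\newcommand{\Ge}{G_\emptyset}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\df}{\operatorname{Def}}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Deficiency bounds for $p$-class tower groups]{A short proof of the deficiency bounds\\ for $p$-class tower groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

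\begin{abstract}
Let $\Ge$ be the Galois group of the $p$-class field tower of a number field $K$. Hajir, Maire and Ramakrishna bounded the deficiency of $\Ge$ from both sides in terms of the number of Minkowski units in the tower, with equality when $K$ has no primitive $p$th root of unity. Their proof rests on Wingberg's duality theorem for the Tate cohomology of the units. We prove their theorem, for every $K$ and $p$, without that duality, Tate cohomology, fundamental classes or auxiliary primes. The reciprocity law describes the invariant characters at the top of the tower, and the inflation-restriction sequence turns this description into a count of relations.
\end{abstract}

\maketitle

Fix a prime $p$ and a number field $K$. Write $\Ke$ for the $p$-class field tower of $K$, the largest pro-$p$ extension in which no place, finite or infinite, ramifies, and put $\Ge=\Gal(\Ke/K)$. A minimal presentation of $\Ge$ has $d(\Ge)=\dim H^1(\Ge,\Z/p)$ generators and $r(\Ge)=\dim H^2(\Ge,\Z/p)$ relations. The \emph{deficiency}
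$$\df(\Ge):=r(\Ge)-d(\Ge)$$
lies between $0$ and the $p$-rank $d(\OO_K^\times)$ of the unit group, by a theorem of Shafarevich \cite{Sh} and Koch \cite[Chapter 11]{Koch}.

\medskip

Hajir, Maire and Ramakrishna \cite{HMR} located the deficiency within this interval by means of two invariants. Call a finite Galois extension $F/K$ inside $\Ke$ a \emph{layer}. Its number of independent \emph{Minkowski units} is the largest rank of a free $\Fp[\Gal(F/K)]$-submodule of $\OO_F^\times/(\OO_F^\times)^p$. This number takes the same value $\lambda$ for all sufficiently large layers (we reprove this in \S\ref{section:proofA}). The second invariant is
$$\beta:=\dim \frac{\OO_K^\times\cap(\OO_{\Ke}^\times)^p}{(\OO_K^\times)^p}$$
if $K$ contains a primitive $p$th root of unity $\zeta_p$, and $\beta:=0$ otherwise. The purpose of this note is to give a simpler proof of their main result (see Theorem \ref{theo:exact}).

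\begin{Theorem}[Hajir--Maire--Ramakrishna]\label{theo:A}
For every number field $K$ and every prime $p$,
$$d(\OO_K^\times)-\lambda-\beta\ \leq\ \df(\Ge)\ \leq\ d(\OO_K^\times)-\lambda .$$
Consequently $\df(\Ge)=d(\OO_K^\times)-\lambda$ whenever $\zeta_p\notin K$, and whenever $\OO_K^\times\cap(\OO_{\Ke}^\times)^p=(\OO_K^\times)^p$.
\end{Theorem}

The difficulty of the theorem lies in the formula
\begin{equation}\label{eq:norms}
\df(\Ge)=d\big(\OO_K^\times/N_{F/K}\OO_F^\times\big)\quad\text{for all sufficiently large layers } F.
\end{equation}
For finite towers, (\ref{eq:norms}) is a classical consequence of Tate's theorem on cup product with the fundamental class; see Iwasawa \cite{Iw} and Roquette \cite{Roq}. In general it is deduced in \cite[\S1.2]{HMR} from Wingberg's duality $\hat H^i(\Ge,\OO_{\Ke}^\times)\simeq \hat H^{3-i}(\Ge,\Z)^\vee$ (\cite{Wi}, \cite[\S8.8]{NSW}), which requires Tate cohomology and Nakayama--Tate duality for profinite groups. A second argument in \cite{HMR}, using auxiliary tame primes and the Gras--Munnier theorem, concerns only the lower bound. More recently, Kataoka and Ozaki \cite{KO} have related the units of unramified extensions to Galois groups through the Tate sequence of Ritter and Weiss, which is again built from fundamental classes.

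We prove (\ref{eq:norms}) directly, treating all primes $p$ and both finite and infinite towers at once. The idea is that every unramified character of a layer dies higher in the tower. In the limit the class groups therefore drop out of the reciprocity law, and a Galois character over $\Ke$ is just a character of local units which kills the global units. The $\Ge$-invariant characters are those which factor through the norm to $K$, and this is where $N_{F/K}\OO_F^\times$ appears. Inflation-restriction then gives (\ref{eq:norms}). Apart from the finiteness of the class group and the finite generation of the units, the only global results we quote are the three classical statements in \S\ref{section:cft}, which also underlie the approaches above.

\begin{Remark}
The techniques have a long history. The use of the Brauer group in Lemma \ref{lemm:hasse} goes back to Scholz \cite{Scholz}. Detecting relations by ramified characters is the method of Shafarevich and Koch, who obtain an inequality from it, and of the theory of central extensions in Fr\"ohlich \cite{Fr} and Miyake \cite{Mi}. Lemma \ref{lemm:free} is standard; it appears in this context in Ozaki \cite[proof of Lemma 2]{Oz}, and our passage from (\ref{eq:norms}) to Theorem \ref{theo:A} condenses that of \cite[\S\S2.1, 2.3]{HMR}. Our contribution is to replace the duality theorem by the limit computation of Proposition \ref{prop:invariant}, which makes the classical method yield an equality.
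\end{Remark}

\medskip

\noindent{\bf Notations.}

$\bullet$ Dimensions are taken over $\Fp$. For an abelian group $A$, we put $d(A)=\dim (A\otimes\Fp)$ and write $A[p]$ for the subgroup killed by $p$.

$\bullet$ $D=\Q_p/\Z_p$, with the discrete topology and trivial Galois action. A \emph{character} of a profinite group $A$ is a continuous homomorphism $A\to D$. The characters form the group $A^*=H^1(A,D)$, and $A\mapsto A^*$ is exact on abelian profinite groups.

$\bullet$ $\GG_M$ is the absolute Galois group of a field $M$.

$\bullet$ For a number field $F$ we write
\begin{itemize}
\item[$-$] $\E_F=\OO_F^\times/(\OO_F^\times)^p$, a finite group;
\item[$-$] $U_v$ for the unit group of the completion $F_v$ if $v$ is a finite place, and $U_v=\mathbb R^\times/\mathbb R_{>0}$ if $v$ is real;
\item[$-$] $U_F=\prod_v U_v$, the product being over the finite and real places. This profinite group contains $\OO_F^\times$ diagonally.
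\end{itemize}

$\bullet$ For a layer $F$, we let $\NN_F$ be the image of $N_{F/K}:\E_F\to\E_K$, and $\BB_F$ the kernel of the natural map $\E_K\to\E_F$. As $F$ grows, $\NN_F$ decreases and $\BB_F$ increases. Since $\E_K$ is finite, both are constant for large $F$. We denote their final values by $\NN$ and $\BB$.

\section{Preliminaries}

We first state what is needed from class field theory, and then prove three short lemmas.

\subsection{Class field theory}\label{section:cft}

Let $F$ be a number field. The following facts can be found in \cite{Tate}.

\begin{itemize}
\item[(C1)] (Reciprocity and existence theorems.) The kernel of the Artin map $U_F\to\GG_F^{ab}$ is the closure of $\OO_F^\times$, and its image is the subgroup fixing the maximal unramified abelian extension of $F$. The Artin map commutes with automorphisms of $F$. For a finite extension $F'/F$, it carries $N_{F'/F}:U_{F'}\to U_F$ to the natural map $\GG_{F'}^{ab}\to\GG_F^{ab}$.
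\item[(C2)] A cyclic extension of $F$ in which every finite place splits completely is trivial.
\item[(C3)] (Albert--Brauer--Hasse--Noether.) An element of the Brauer group $\Br(F)$ which is trivial over every completion of $F$ is trivial.
\end{itemize}

\begin{lemm}\label{lemm:hasse}
\leavevmode
\begin{enumerate}
\item[$(i)$] The map $\E_K\to U_K/U_K^p$ is injective.
\item[$(ii)$] The inflation $H^2(\Ge,\Z/p)\to H^2(\GG_K,\Z/p)$ is zero.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $K'=K(\zeta_p)$. Its degree $m$ over $K$ is prime to $p$.

$(i)$ If $u\in\OO_K^\times\cap U_K^p$, then (C2) applied to $K'(\sqrt[p]{u})/K'$ shows that $u$ is a $p$th power in $K'$. Taking norms, $u^m$ is a $p$th power in $K$, and hence so is $u$.

$(ii)$ Since $p\nmid m$, restriction embeds $H^2(\GG_K,\Z/p)$ in $H^2(\GG_{K'},\Z/p)\simeq\Br(K')[p]$. By (C3) it suffices to show that a class coming from $\Ge$ vanishes on $\GG_{K'_w}$ for every place $w$ of $K'$. As $\Ke/K$ is unramified, the map $\GG_{K'_w}\to\Ge$ is trivial for infinite $w$ and factors through $\widehat\Z$ for finite $w$. We conclude because $H^2(\widehat\Z,\Z/p)=0$.
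\end{proof}

\subsection{Local units}

\begin{lemm}\label{lemm:local}
Let $F'/F$ be an unramified Galois extension of number fields with group $\Gamma$. Then $\psi\mapsto\psi\circ N_{F'/F}$ is an isomorphism from $U_F^*$ onto $(U_{F'}^*)^\Gamma$.
\end{lemm}

\begin{proof}
Above each finite or real place $v$ of $F$ choose a place $w$ of $F'$, with decomposition group $\Gamma_w$. The character group of a product is the direct sum of those of its factors, and $\Gamma$ permutes the places above $v$ transitively. So restriction to the chosen factors identifies $(U_{F'}^*)^\Gamma$ with $\bigoplus_v (U_w^*)^{\Gamma_w}$. We must show that the local norm induces an isomorphism $U_v^*\simeq (U_w^*)^{\Gamma_w}$.

For real $v$ this is clear, as $F'_w=F_v$. For finite $v$, the group $\Gamma_w$ is generated by the Frobenius $\varphi$, and the assertion is dual to the exactness of
$$U_w\xrightarrow{\ \varphi-1\ }U_w\xrightarrow{\ N\ }U_v\longrightarrow 1 .$$
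The norm is onto because $F'_w/F_v$ is unramified \cite[Chapter V, \S2]{Serre}. By Hilbert 90, a unit of norm $1$ is $\varphi(x)/x$ for some nonzero $x\in F'_w$, and multiplying $x$ by a power of a uniformizer of $F_v$ makes it a unit.
\end{proof}

\subsection{Minkowski units}

Let $\Gamma$ be a finite $p$-group and put $N_\Gamma=\sum_{\sigma\in\Gamma}\sigma$. For a finite $\Fp[\Gamma]$-module $M$, let $t_\Gamma(M)$ be the largest rank of a free submodule of $M$.

\begin{lemm}\label{lemm:free}
We have $t_\Gamma(M)=\dim N_\Gamma M$.
\end{lemm}

\begin{proof}
Elements $m_1,\dots,m_t$ of $M$ define a homomorphism $\Fp[\Gamma]^t\to M$. As $\Gamma$ is a $p$-group, the kernel is either zero or contains a nonzero fixed vector. The fixed vectors of $\Fp[\Gamma]^t$ are the $(a_1N_\Gamma,\dots,a_tN_\Gamma)$ with $a_i\in\Fp$. So the homomorphism is injective exactly when $N_\Gamma m_1,\dots,N_\Gamma m_t$ are linearly independent over $\Fp$.
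\end{proof}

\section{Counting the relations from the top of the tower}

\subsection{Invariant characters}

For each layer $F$, put
$$Y_F=\{\psi\in U_K^* \ :\ \psi(N_{F/K}\OO_F^\times)=0\}.$$
These groups increase with $F$. Let $Y$ be their union.

\begin{prop}\label{prop:invariant}
There is an isomorphism $(\GG_{\Ke}^*)^{\Ge}\simeq Y$ which carries the image of the restriction map $\GG_K^*\to(\GG_{\Ke}^*)^{\Ge}$ onto $Y_K$.
\end{prop}

\begin{proof}
Let $F$ be a layer, and let $Z_F$ be the group of characters of $U_F$ which kill $\OO_F^\times$. The $p$-class field tower of $F$ is Galois over $K$, hence equal to $\Ke$. So the unramified characters of $\GG_F$ are those of $\Gal(\Ke/F)$, and (C1) gives an exact sequence of $\Ge$-modules
$$0\longrightarrow \Gal(\Ke/F)^*\longrightarrow \GG_F^*\longrightarrow Z_F\longrightarrow 0 .$$
Again by (C1), these sequences form a direct system: for $F\subset F'$ we use restriction on the first two terms, and composition with $N_{F'/F}$ on the third.

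The first terms have limit $0$, since a character of $\Gal(\Ke/F)$ has open kernel and so dies in a larger layer. The second terms have limit $\GG_{\Ke}^*$, since $\GG_{\Ke}=\bigcap_F\GG_F$ (see \cite[(1.5.1)]{NSW}). Therefore
$$\GG_{\Ke}^*\simeq\varinjlim_F Z_F .$$
By Lemma \ref{lemm:local} the transition maps on the right are injective, so the invariants of the limit are the union of the $Z_F^{\Ge}$. By the same lemma, $\psi\mapsto\psi\circ N_{F/K}$ identifies $Y_F$ with $Z_F^{\Ge}$, and the transition maps become the inclusions $Y_F\subset Y_{F'}$. This gives the isomorphism. The image of $\GG_K^*$ is $Z_K=Y_K$, by the exact sequence for $F=K$.
\end{proof}

\subsection{Relations and norms of units}

We can now prove (\ref{eq:norms}), in the following form.

\begin{theo}\label{theo:norms}
We have $\df(\Ge)=\dim\E_K/\NN$.
\end{theo}

\begin{proof}
The sequence $0\to\Z/p\to D\xrightarrow{p}D\to0$ gives an exact sequence
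\begin{equation}\label{eq:bockstein}
0\longrightarrow \Ge^*/p\,\Ge^*\longrightarrow H^2(\Ge,\Z/p)\longrightarrow H^2(\Ge,D)[p]\longrightarrow0 .
\end{equation}
The group $\Ge^*$ is finite, being dual to the $p$-class group of $K$. So the first term has dimension $\dim \Ge^*[p]=d(\Ge)$, and $\df(\Ge)=\dim H^2(\Ge,D)[p]$.

Next consider the inflation-restriction sequence \cite[(1.6.7)]{NSW}
$$\GG_K^*\longrightarrow(\GG_{\Ke}^*)^{\Ge}\longrightarrow H^2(\Ge,D)\xrightarrow{\ \inf\ }H^2(\GG_K,D).$$
By Proposition \ref{prop:invariant}, the kernel of $\inf$ is isomorphic to $Y/Y_K$. By (\ref{eq:bockstein}) and Lemma \ref{lemm:hasse}$(ii)$, this kernel contains $H^2(\Ge,D)[p]$. Hence
$$H^2(\Ge,D)[p]\simeq (Y/Y_K)[p].$$

Finally, let $\psi\in Y$ satisfy $p\psi\in Y_K$. Its restriction to $\OO_K^\times$ kills the $p$th powers and the norms of the units of some layer, and is zero exactly when $\psi\in Y_K$. Restriction thus defines an injection
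$$(Y/Y_K)[p]\longrightarrow(\E_K/\NN)^* .$$
It is also surjective. Indeed, by Lemma \ref{lemm:hasse}$(i)$ a character of $\E_K$ which kills $\NN$ extends to a character $\psi$ of $U_K/U_K^p$. Then $p\psi=0$, and $\psi\in Y_F$ for any layer $F$ with $\NN_F=\NN$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:A}}\label{section:proofA}

Since $0\leq\dim(\NN\cap\BB)\leq\dim\BB$, Theorem \ref{theo:A} is contained in the following statement, which is implicit in \cite[\S2]{HMR}.

\begin{theo}\label{theo:exact}
We have $\dim\BB=\beta$ and
$$\df(\Ge)=d(\OO_K^\times)-\lambda-\dim(\NN\cap\BB).$$
\end{theo}

\begin{proof}
If $\zeta_p\in K$, then $\dim\BB=\beta$ by definition. If $\zeta_p\notin K$, then $\zeta_p\notin\Ke$, because $[K(\zeta_p):K]$ is prime to $p$. A $p$th root in $\Ke$ of a unit of $K$ is then unique, so it is fixed by $\Ge$ and lies in $K$. Thus $\dim\BB=0=\beta$.

Let $F$ be a layer with group $\Gamma$. The endomorphism $N_\Gamma$ of $\E_F$ is the composite of $N_{F/K}:\E_F\to\E_K$, whose image is $\NN_F$, with $\E_K\to\E_F$, whose kernel is $\BB_F$. By Lemma~\ref{lemm:free},
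$$t_\Gamma(\E_F)=\dim\NN_F-\dim(\NN_F\cap\BB_F).$$
The right side is constant for large $F$. So $\lambda$ is well defined, and
\begin{equation}\label{eq:lambda}
\lambda=\dim\NN-\dim(\NN\cap\BB).
\end{equation}
It remains to substitute this in the equality $\df(\Ge)=d(\OO_K^\times)-\dim\NN$ of Theorem~\ref{theo:norms}.
\end{proof}

\subsection{Remarks}

Either bound of Theorem \ref{theo:A} can be attained when $\beta>0$. Take $p=2$, and let $K$ be $\Q(\sqrt{-5})$ or $\Q(\sqrt{-21})$. In both cases $\OO_K^\times=\{\pm1\}$ and $K(\sqrt{-1})/K$ is unramified, so $\BB=\E_K$. Hence $\beta=1$, and $\lambda=0$ by (\ref{eq:lambda}). The theorem reads $0\leq\df(\Ge)\leq1$.

\smallskip

$\bullet$ The field $\Q(\sqrt{-5})$ has class number $2$, so $\Ge\simeq\Z/2$ and $\df(\Ge)=0$.

\smallskip

$\bullet$ For $\Q(\sqrt{-21})$, which is also treated in \cite[\S5.2]{HMR}, consider the layer $F=\Q(\sqrt3,\sqrt{-7})$. Its roots of unity are $\pm1$, so complex conjugation sends a unit $u$ of $F$ to $\pm u$. The minus sign would make $F$ the extension of $\Q(\sqrt3)$ by the square root of a unit, which is impossible because $F/\Q(\sqrt3)$ is ramified above $7$. So $\OO_F^\times$ is generated by $-1$ and $2+\sqrt3$, both of norm $1$ over $K$. Thus $\NN=0$ and $\df(\Ge)=1$.

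\end{document}
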